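\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\rk}{\operatorname{rk}}

\title[The valuative property of ${\mathcal G}$]{The Valuative Property of the ${\mathcal G}$-invariant by Inclusion-Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Derksen attached a quasi-symmetric function ${\mathcal G}[{\bf X}]$ to each polymatroid ${\bf X}$ and proved that ${\mathcal G}$ respects all linear relations among indicator functions of base polytopes. We will give a short proof of this theorem from the definitions. The indicator function of the face on which $x_1$ is maximal is, at each point, an alternating sum of values of the indicator function of the whole polytope. This follows from $(1-1)^k=0$, and the theorem follows from it by induction. No Euler characteristic, greedy algorithm or general theory of valuations is needed. The argument also expresses the coefficients of ${\mathcal G}[{\bf X}]$ as signed counts of rational points in the base polytope.
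\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Valuative invariants}
Let ${\bf X}=(X,\rk)$ be a polymatroid on $n$ elements. Its rank function determines a polytope $Q(\rk)\subseteq\R^n$, the {\em base polytope}. An invariant of polymatroids is {\em valuative} if it depends linearly on the indicator function of this polytope. Such invariants can obstruct decompositions of a base polytope into smaller ones. Early examples for matroids were the Tutte polynomial ${\mathcal T}$ (see~\cite{Speyer}) and the quasi-symmetric function ${\mathcal F}$ of Billera, Jia and Reiner (see~\cite{BJR}).

In \cite{Derksen}, Derksen introduced an invariant ${\mathcal G}$ which records how the rank grows along each maximal chain of subsets of $X$. It specializes to ${\mathcal T}$, to ${\mathcal F}$, and to his symmetric functions ${\mathcal P}$ and ${\mathcal H}$. He proved that ${\mathcal G}$ is valuative (\cite[\S8]{Derksen}, Theorem~\ref{theo:valuative} below), and this is the theorem that we will reprove. Derksen and Fink later showed that every valuative invariant is a specialization of ${\mathcal G}$ (see~\cite{DF}).

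\subsection{Earlier proofs}
The proofs that we know of rest on a theorem about arbitrary convex polytopes. They are of two kinds.

The first kind uses the {\em Euler characteristic}, the linear functional which takes the value $1$ on the indicator function of every nonempty polytope. Its existence is usually proved by slicing and induction on the dimension (see~\cite[Chapter~I]{Barvinok}). Derksen applies it to the intersection of $Q(\rk)$ with a small simplex near a lattice point, and decides when that intersection is empty by studying the edges of $Q(\rk)$. Ardila, Fink and Rinc\'on \cite{AFR} independently used Euler characteristics to show that meeting a fixed closed convex set is a valuation on matroid polytopes. This gives a quicker route (see also~\cite{DF}). By Edmonds' greedy theorem \cite{Edmonds}, lower bounds on the ranks of a chain of subsets hold exactly when $Q(\rk)$ meets a certain polyhedron, and taking differences turns the lower bounds into equalities.

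The second kind uses the theorem that passing from a polytope to its face in a fixed direction preserves linear relations among indicator functions (see \cite{McMullen} and \cite[Appendix~A]{EHL}). Ardila and Sanchez show that restriction and contraction preserve such relations. They then obtain the valuative property of ${\mathcal G}$ in a few lines, by writing it in terms of convolutions of functions on one-element ground sets (see~\cite[Theorems A, C and 8.15]{AS}).

\subsection{An alternating sum}
We will contract one element at a time, as in the proof of Ardila and Sanchez. The new step is that the general theorem on faces is replaced by an identity which can be checked directly. If $Q=Q(\rk)$ and $F=\{x\in Q\mid x_1=\rk(\{1\})\}$, then their indicator functions satisfy
\begin{equation}\label{eq:intro}
[F](x)=\sum_{S\subseteq\{2,\dots,n\}}(-1)^{|S|}\,[Q]\Big(x+\varepsilon\sum_{k\in S}(e_1-e_k)\Big)
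\end{equation}
for each $x$ and all sufficiently small $\varepsilon>0$. The reason is that, for $x\in Q$, the sets $S$ which contribute are exactly the subsets of one set, and this set is empty only when $x\in F$. Since the right-hand side is linear in $[Q]$, nothing about general polytopes remains to be proved.

We have not found (\ref{eq:intro}) in the literature, but its ingredients are familiar. Tight sets and small displacements in the directions $e_j-e_k$ already occur in Derksen's proof. The smallest tight set containing a given element is the {\em dependence function} of submodular optimization (see~\cite{Fujishige}), and the description of $F$ by a contraction is standard (see~\cite{Fujishige,AA}). We will prove everything that we use. The complete argument is Section~\ref{sec:proof}.

\section{Polymatroids and the invariant ${\mathcal G}$}
\subsection{Discrete polymatroids}
Our ground set will be $\underline{n}=\{1,2,\dots,n\}$, where $n\geq 0$.
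\begin{definition}
A {\em polymatroid} ${\bf X}=(\underline{n},\rk)$ is given by a nondecreasing function $\rk$ from the subsets of $\underline{n}$ to $\N=\{0,1,2,\dots\}$ such that $\rk(\emptyset)=0$ and
$$
\rk(A\cup B)+\rk(A\cap B)\leq \rk(A)+\rk(B)\qquad\mbox{for all $A,B\subseteq\underline{n}$.}
$$
\end{definition}
For $n\geq 1$, the {\em contraction} of the element $1$ is the polymatroid on $\{2,\dots,n\}$ with rank function
$$
\rk'(A)=\rk(A\cup\{1\})-\rk(\{1\}).
$$
We identify its ground set with $\underline{n-1}$, keeping the order. For a permutation $\sigma$ in the symmetric group $\Sigma_n$ we put $\rk^\sigma(A)=\rk(\sigma(A))$.

\subsection{Rank sequences}
The {\em rank sequence} of the chain $\underline{0}\subset\underline{1}\subset\cdots\subset\underline{n}$ is
$$
r(\rk)=\big(\rk(\underline{1})-\rk(\underline{0}),\dots,\rk(\underline{n})-\rk(\underline{n-1})\big)\in\N^n.
$$
For $n\geq 1$ it consists of $\rk(\{1\})$ followed by $r(\rk')$. Maximal chains in $\underline{n}$ correspond to permutations, so Derksen's invariant can be written as follows.
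\begin{definition}
For a polymatroid ${\bf X}=(\underline{n},\rk)$, let
$$
{\mathcal G}[{\bf X}]=\sum_{\sigma\in\Sigma_n}U_{r(\rk^\sigma)}.
$$
\end{definition}
Here $\{U_v\}$ is the basis of the quasi-symmetric functions over $\Q$ chosen in \cite{Derksen}, indexed by finite sequences $v$ in $\N$. The choice of basis plays no role below.

\section{Polymatroid base polytopes}
\subsection{The valuative property}
For $x\in\R^n$ and $A\subseteq\underline{n}$ we write $x(A)=\sum_{j\in A}x_j$. The {\em base polytope} of $(\underline{n},\rk)$ is
$$
Q(\rk)=\{x\in\R^n\mid x(\underline{n})=\rk(\underline{n})\mbox{ and }x(A)\leq\rk(A)\mbox{ for all }A\subseteq\underline{n}\}.
$$
Its indicator function is denoted by $[Q(\rk)]$.

\begin{theorem}[Derksen]\label{theo:valuative}
The invariant ${\mathcal G}$ is valuative. That is, if ${\bf X}_i=(\underline{n},\rk_i)$, $i=1,\dots,m$, are polymatroids and $a_1,\dots,a_m\in\Q$ satisfy
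\begin{equation}\label{eq:relation}
\sum_{i=1}^m a_i[Q(\rk_i)]=0,
\end{equation}
then $\sum_{i=1}^m a_i\,{\mathcal G}[{\bf X}_i]=0$.
\end{theorem}

\subsection{The proof of Theorem~\ref{theo:valuative}}\label{sec:proof}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $S\subseteq\{2,\dots,n\}$, put $w_S=\sum_{k\in S}(e_1-e_k)$.

\begin{lemma}\label{lem:sum}
Suppose that $n\geq 1$, $x\in\R^n$, and $\varepsilon>0$ is so small that $n\varepsilon\leq|\rk(A)-x(A)|$ whenever $\rk(A)\neq x(A)$. Then
$$
\sum_{S\subseteq\{2,\dots,n\}}(-1)^{|S|}[Q(\rk)](x+\varepsilon w_S)=
\begin{cases}
[Q(\rk')](x_2,\dots,x_n) & \mbox{if $x_1=\rk(\{1\})$;}\\
0 & \mbox{otherwise.}
\end{cases}
$$
\end{lemma}
\begin{proof}
We have
$$
w_S(A)=|S\setminus A|\ \mbox{ if $1\in A$},\qquad w_S(A)=-|S\cap A|\ \mbox{ if $1\notin A$}.
$$
In particular $w_S(\underline{n})=0$ and $|w_S(A)|<n$. So adding $\varepsilon w_S$ to $x$ preserves $x(\underline{n})$ and every strict inequality between $x(A)$ and $\rk(A)$, in either direction. If $x\notin Q(\rk)$, all terms of the sum therefore vanish.

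Suppose that $x\in Q(\rk)$, and call $A$ {\em tight} if $x(A)=\rk(A)$. The set $\underline{n}$ is tight. If $A$ and $B$ are tight then so is $A\cap B$, because
$$
x(A\cap B)=x(A)+x(B)-x(A\cup B)\geq\rk(A)+\rk(B)-\rk(A\cup B)\geq\rk(A\cap B).
$$
Hence there is a smallest tight set $D$ containing $1$. Now $x+\varepsilon w_S\in Q(\rk)$ if and only if $w_S(A)\leq 0$ for all tight $A$. By the formula for $w_S(A)$, this means that $S\subseteq D$. The sum equals $\sum_{S\subseteq D\setminus\{1\}}(-1)^{|S|}$, which is $1$ if $D=\{1\}$ and $0$ otherwise.

Thus the sum is $1$ if $x\in Q(\rk)$ and $x_1=\rk(\{1\})$, and it is $0$ in all other cases. Finally, when $x_1=\rk(\{1\})$, the conditions on $x$ coming from the sets that contain $1$ say exactly that $(x_2,\dots,x_n)\in Q(\rk')$. They imply the remaining conditions, since $\rk'(A)\leq\rk(A)$ by submodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:valuative}]
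We show by induction on $n$ that (\ref{eq:relation}) implies
\begin{equation}\label{eq:claim}
\sum_{i:\ r(\rk_i)=v}a_i=0\qquad\mbox{for every $v\in\N^n$.}
\end{equation}
For $n=0$, each $Q(\rk_i)$ is the point $\R^0$, and both (\ref{eq:relation}) and (\ref{eq:claim}) say that $\sum_i a_i=0$.

Suppose that $n\geq 1$. Given $y\in\R^{n-1}$, put $x=(v_1,y)$ and choose $\varepsilon$ as in Lemma~\ref{lem:sum} for all of $\rk_1,\dots,\rk_m$. Evaluate (\ref{eq:relation}) at the points $x+\varepsilon w_S$ and add the results with the signs $(-1)^{|S|}$. We get
$$
\sum_{i:\ \rk_i(\{1\})=v_1}a_i[Q(\rk_i')](y)=0.
$$
As $y$ is arbitrary, this is a relation of the form (\ref{eq:relation}) on $n-1$ elements. The induction hypothesis for $(v_2,\dots,v_n)$ gives (\ref{eq:claim}).

A permutation of the coordinates turns (\ref{eq:relation}) into the same relation for the rank functions $\rk_i^\sigma$. So (\ref{eq:claim}) yields $\sum_i a_iU_{r(\rk_i^\sigma)}=0$ for each $\sigma\in\Sigma_n$. Summing over $\sigma$ proves the theorem.
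\end{proof}

\begin{example}
Let $n=3$ and $\rk(A)=\min\{|A|,1\}$, so that $Q(\rk)$ is the triangle with vertices $e_1,e_2,e_3$. For $x$ in the triangle, $D$ consists of $1$ and the indices $k$ with $x_k>0$. The sum in Lemma~\ref{lem:sum} is $1$ at the vertex $e_1$. It is $1-1$ at the other points of the two edges through $e_1$, and it is $1-1-1+1$ on the rest of the triangle.
\end{example}

\begin{remark}
We did not use that rank functions are integral or nondecreasing. So (\ref{eq:claim}) holds, with $v\in\R^n$, for all real-valued submodular functions that vanish on $\emptyset$.
\end{remark}

\subsection{A formula for the coefficients of ${\mathcal G}$}
For integral rank functions, the steps of the induction can be combined into a closed formula. This is not needed for Theorem~\ref{theo:valuative}.

\begin{proposition}\label{prop:formula}
Let $(\underline{n},\rk)$ be a polymatroid and $v\in\Z^n$. Then
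$$
\sum_{E}(-1)^{|E|}\,[Q(\rk)]\Big(v+\sum_{(j,k)\in E}\frac{e_j-e_k}{(n-j+1)!}\Big)=
\begin{cases}
1 & \mbox{if $v=r(\rk)$;}\\
0 & \mbox{otherwise,}
\end{cases}
$$
where $E$ runs over all subsets of $\{(j,k)\mid 1\leq j<k\leq n\}$.
\end{proposition}
\begin{proof}
The case $n=0$ is clear. For $n\geq 1$, write $E=\{(1,k)\mid k\in S\}\cup E'$, where the pairs in $E'$ have $j\geq 2$. The point
$$
x=v+\sum_{(j,k)\in E'}\frac{e_j-e_k}{(n-j+1)!}
$$
satisfies $x_1=v_1$ and $(n-1)!\,x\in\Z^n$. Hence Lemma~\ref{lem:sum} applies with $\varepsilon=1/n!$. For fixed $E'$, the sum over $S$ is $(-1)^{|E'|}[Q(\rk')](x_2,\dots,x_n)$ if $v_1=\rk(\{1\})$, and it is $0$ otherwise. In the first case, summing over $E'$ gives the left-hand side of the proposition for $\rk'$ and $(v_2,\dots,v_n)$, and we conclude by induction.
\end{proof}

If we apply Proposition~\ref{prop:formula} to each $\rk^\sigma$ and add, we obtain the coefficient of $U_v$ in ${\mathcal G}[{\bf X}]$. It is a signed count of those points of $Q(\rk)$ which occur in a finite list. The list lies in $\frac{1}{n!}\Z^n$ and depends only on $v$.

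\section{Future directions}
The formula in Proposition~\ref{prop:formula} has $2^{\binom{n}{2}}$ terms, and it would be interesting to know how few point evaluations suffice. Eur, Sanchez and Supina \cite{ESS} have determined the universal valuative invariant of Coxeter matroids. One may ask whether Lemma~\ref{lem:sum} has an analogue for their polytopes, with displacements along the roots of another root system.

\end{document}
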